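\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\mp{\operatorname{mp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Second-Order Term of the\\ Multipacking Number of Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A set of vertices of a graph $G$ is a \emph{multipacking} if no ball of radius $r\ge1$ contains more than $r$ of its members. The largest size of such a set is the \emph{multipacking number} $\mp(G)$. The dual parameter, the \emph{broadcast domination number} $\gamma_b(G)$, is the least sum of radii in a cover of $G$ by balls of positive radius. Rajendraprasad, Sani, Sasidharan and Sen proved that the hypercube $Q_n$ satisfies $\lfloor n/2\rfloor\le\mp(Q_n)\le n/2+6\sqrt{2n}$, and their best construction exceeds $n/2$ by a logarithmic term.

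We determine the order of $\mp(Q_n)-n/2$. For all sufficiently large $n$,
$$
\frac n2+0.21\sqrt n\;\le\;\mp(Q_n)\;\le\;\frac n2+0.89\sqrt n .
$$
Thus hypercubes miss equality in the recently proved bound $\gamma_b(G)\le2\mp(G)$ by $\Theta(\sqrt n)$. We show that suitable powers of hypercubes attain equality for every value of $\mp(G)$, which answers a question of Beaudou, Brewster and Foucaud. More generally, a connected graph with $\mp(G)=p$ and $\gamma_b(G)=q$ exists if and only if $p\le q\le2p$.

The lower bound on $\mp(Q_n)$ comes from a random construction, and the upper bound from a one-sided version of Spencer's theorem with constant $5/2$.
\end{abstract}

\hrule
\vspace{0.5cm}

\section{Introduction}

Suppose that transmitters are to be installed in a network so that every node hears at least one of them, and that the price of a transmitter equals its range. The cheapest installation is described by the following notion, due to Erwin~\cite{erwin}. We write $N_r[v]$ for the \emph{ball} of radius $r$ with centre $v$, that is, the set of vertices at distance at most $r$ from $v$.

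\begin{definition}
A \emph{dominating broadcast} on a graph $G$ is a function $f:V(G)\to\{0,1,2,\dots\}$ such that the balls $N_{f(v)}[v]$ with $f(v)\ge1$ cover $V(G)$. Its \emph{cost} is $\sum_v f(v)$. The least possible cost is the \emph{broadcast domination number} $\gamma_b(G)$.
\end{definition}

To certify that every installation is expensive, one can exhibit many nodes of which a transmitter of range $r$ reaches at most $r$. Such sets are the integer solutions of the dual linear program, studied by Brewster, Mynhardt and Teshima~\cite{bmt}.

\begin{definition}
A set $P\subseteq V(G)$ is a \emph{multipacking} if $|N_r[v]\cap P|\le r$ for all $v\in V(G)$ and all integers $r\ge1$. The largest size of a multipacking is the \emph{multipacking number} $\mp(G)$.
\end{definition}

Clearly $\mp(G)\le\gamma_b(G)$. In the other direction, Hartnell and Mynhardt~\cite{hm} obtained $\gamma_b(G)\le3\mp(G)-2$ when $\mp(G)\ge2$. Beaudou, Brewster and Foucaud~\cite{bbf} obtained $\gamma_b(G)\le2\mp(G)+3$ and conjectured the following statement, which Islam proved in 2026.

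\begin{theorem}[\cite{islam}]\label{thmIslam}
Every graph $G$ satisfies $\gamma_b(G)\le2\mp(G)$.
\end{theorem}

Connected graphs attaining this bound are listed in~\cite{bbf} for $\mp(G)\le2$. The authors note that they have no example even for $\mp(G)=3$, and they ask the following.

\begin{question}[\cite{bbf}]\label{qTight}
Do arbitrarily large connected graphs attain $\gamma_b(G)=2\mp(G)$?
\end{question}

Rajendraprasad, Sani, Sasidharan and Sen~\cite{rsss} showed that the $n$-dimensional hypercube $Q_n$ does so asymptotically. It is known that $\gamma_b(Q_n)=n-1$ for $n\ge3$~\cite{bs}, and they proved that
\begin{equation}\label{eqOld}
\left\lfloor\frac n2\right\rfloor\le\mp(Q_n)\le\frac n2+6\sqrt{2n}.
\end{equation}
They also proved that $\mp(Q_n)\ge\frac n2+\frac12(\log_2n-1)$ when $n$ has the form $2^{i+1}-i$. Even for these $n$, the order of $\mp(Q_n)-\frac n2$ was left anywhere between $\log n$ and $\sqrt n$.

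\subsection{Results}

Our main theorem improves both sides of~\eqref{eqOld} and shows that the correct order is $\sqrt n$.

\begin{theorem}\label{thmMain}
For all sufficiently large $n$,
$$
\frac n2+0.21\sqrt n\;\le\;\mp(Q_n)\;\le\;\frac n2+\frac58\sqrt{2n}+8 .
$$
The upper bound holds for every positive integer $n$.
\end{theorem}

Here $\frac58\sqrt2=0.883\ldots$. We do not determine the exact coefficient of $\sqrt n$, and we do not know whether $(\mp(Q_n)-\frac n2)/\sqrt n$ converges. Since $\gamma_b(Q_n)=n-1$, the theorem does give the rate at which hypercubes approach the bound of Theorem~\ref{thmIslam}.

\begin{corollary}
As $n\to\infty$,
$$
2\mp(Q_n)-\gamma_b(Q_n)=\Theta(\sqrt n)
\qquad\text{and}\qquad
\frac{\gamma_b(Q_n)}{\mp(Q_n)}=2-\Theta\!\left(\frac1{\sqrt n}\right).
$$
\end{corollary}

So hypercubes do not settle Question~\ref{qTight}. Their powers do, and they lead to a complete description of the values that the two parameters can take together.

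\begin{theorem}\label{thmPairs}
Let $p$ and $q$ be positive integers. There is a connected graph $G$ with $\mp(G)=p$ and $\gamma_b(G)=q$ if and only if $p\le q\le2p$. When $q=2p$, one may take $G$ to be the $(3p)$-th power of $Q_n$, where $n=(2p-1)(3p+1)$.
\end{theorem}

\subsection{Proof Techniques}

For the lower bound we choose slightly more than $n/2$ random vertices, and show that every vertex of $Q_n$ is far from a positive fraction of them. The underlying union bound is the standard one for the discrepancy of random matrices and for covering a cube by random half cubes (see~\cite{spencer,kr}). We adapt it in two ways. Most coordinates are repeated many times, which leaves fewer centres to examine. The vertices are also generated in groups that sum to zero, which makes it harder for a centre to be close to a whole group.

The idea of bounding $\mp(Q_n)$ from above through discrepancy is from~\cite{rsss}. Only a one-sided estimate is needed, and we prove one by the potential method of Reis and Song~\cite{rs}. The form of the potential, and the use of a second derivative together with a trace bound, are theirs. Their barrier function would give about $2.63$ in place of our constant $5/2$. The further gain comes from a different barrier and from measuring progress with a quartic instead of $1-t^2$.

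Theorem~\ref{thmPairs} uses the fact that any $m$ vertices of $Q_n$ lie in a ball of radius at most $(n+m)/2$. In a high power of $Q_n$, the excess over $n/2$ is less than a single step.

\subsection{Related Results}

The upper bound in~\eqref{eqOld} rests on Spencer's theorem~\cite{spencer}, by which every $A\in[-1,1]^{n\times n}$ admits $x\in\{-1,1\}^n$ with $\|Ax\|_\infty\le6\sqrt n$. Pesenti and Vladu~\cite{pv} lowered the constant. Reis and Song~\cite{rs} then obtained the bound $\sqrt{3n\operatorname{arsinh}(10m/n)}+4$ for $m\times n$ matrices. Applying their theorem to the matrix whose rows are the members of a multipacking gives $\mp(Q_n)\le\frac n2+1.32\sqrt n$ for large $n$, and Theorem~\ref{thmMain} improves on this as well. The asymptotically best constant in Spencer's theorem is itself unknown; the bounds in~\cite{rs} place it between $1.0000002$ and $3$.

On the side of lower bounds, Islam~\cite{islam} showed that a connected graph of radius $r$ has a multipacking of size $\lfloor r/2\rfloor$, and one of size $\lceil r/2\rceil$ if $r\not\equiv5\pmod 6$. For $Q_n$ this yields at most $\lceil n/2\rceil$ vertices. We know of no earlier lower bound on $\mp(Q_n)-\frac n2$ that grows faster than the logarithmic one in~\cite{rsss}.

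\subsection{Terminology}

All graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We take $V(Q_n)=\{-1,1\}^n$, with two vertices adjacent when they differ in exactly one coordinate. The \emph{$t$-th power} of a graph has the same vertices, with two distinct vertices adjacent when their original distance is at most $t$. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $\Phi$ for the standard normal distribution function.

\section{Proof of Theorem \ref{thmMain}}

Both bounds are proved in terms of inner products. For $x,y\in V(Q_n)$ we have
\begin{equation}\label{eqDist}
d(x,y)=\frac{n-\ip xy}{2}.
\end{equation}

\subsection{Lower bound}

A multipacking has to satisfy a constraint for every radius. Our first lemma reduces all of these to two conditions.

\begin{lemma}\label{lemCriterion}
Let $0<\delta\le\frac12$, $n\ge3/\delta^2$ and $m\le(\frac12+\delta)n$. Suppose that $a_1,\dots,a_m\in V(Q_n)$ satisfy the following.
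\begin{enumerate}
\item[(i)] $\ip{a_i}{a_j}\le\delta^2n$ whenever $i\ne j$.
\item[(ii)] For every $x\in V(Q_n)$, there are at least $2\delta n$ indices $i$ with $d(x,a_i)\ge m$.
\end{enumerate}
Then $\{a_1,\dots,a_m\}$ is a multipacking of size $m$.
\end{lemma}

\begin{proof}
By (i) and~\eqref{eqDist}, any two of the $a_i$ are at distance at least $n/4$. In particular they are distinct. Suppose that $N_r[x]$ contains exactly $q$ of them, where $r\ge1$. We must show that $q\le r$, so we may assume that $q\ge2$ and $r<m$.

If $r\ge(\frac12-\delta)n$, then (ii) gives $q\le m-2\delta n\le(\frac12-\delta)n\le r$.

If $r<(\frac12-\delta)n$, then each $a_i\in N_r[x]$ has $\ip{a_i}x>2\delta n$. Let $y$ be the sum of these $q$ vectors. By the Cauchy--Schwarz inequality and (i),
$$
(2\delta nq)^2\le\ip yx^2\le n\|y\|^2\le n(qn+q^2\delta^2n).
$$
Hence $q\le1/(3\delta^2)\le n/9$. As the ball contains two of the $a_i$, we also have $r\ge n/8$, and so $q\le r$.
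\end{proof}

Call a vector in $\{-1,1\}^g$ \emph{balanced} if its entries sum to zero. The next lemma supplies the probability estimate behind condition (ii).

\begin{lemma}\label{lemGroup}
There are an even positive integer $g$ and a number $\eta>0$ with the following property. Let $\xi_1,\dots,\xi_N$ be independent, uniformly random balanced vectors in $\{-1,1\}^g$, where $N$ is arbitrary. If $c\in\mathbb R^N$ is a unit vector with $\max_t|c_t|\le\eta$, then
$$
\Pr\left[\sum_{t=1}^Nc_t\xi_t\in[-0.95,\infty)^g\right]\le e^{-0.2712\,g}.
$$
\end{lemma}

\begin{proof}
Write $K=[-0.95,\infty)^g$. Let $Y_1,\dots,Y_g$ be independent standard normal variables with average $\overline Y$, and define $Z\in\mathbb R^g$ by
$$
Z_i=\sqrt{\frac g{g-1}}\,(Y_i-\overline Y).
$$
The Gaussian vector $Z$ is uncorrelated with $\overline Y$, and hence independent of it. If $Z\in K$ and $\overline Y\ge0.57$, then $Y_i\ge-0.38$ for all $i$. Therefore
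$$
\Pr[Z\in K]\cdot\Phi(-0.57\sqrt g)\le\Phi(0.38)^g.
$$
We have $\Phi(0.38)<0.6481<e^{-0.4337}$, and $\Phi(-0.57\sqrt g)=e^{-0.16245g+o(g)}$ as $g\to\infty$. Since $0.4337-0.16245>0.2712$, we can fix an even $g$ for which
\begin{equation}\label{eqGauss}
\Pr[Z\in K]<e^{-0.2712\,g}.
\end{equation}

Suppose that no $\eta$ works for this $g$. Then there is a sequence of unit vectors $c$ violating the claimed inequality, along which $\max_t|c_t|\to0$. Each $\xi_t$ is bounded and has mean zero. Its covariance matrix has diagonal entries $1$ and off-diagonal entries $-1/(g-1)$, as does that of $Z$. By the Lindeberg--Feller central limit theorem \cite[Proposition 2.27]{vdv}, the sums $\sum_tc_t\xi_t$ converge to $Z$ in distribution. Since $K$ is closed,
$$
\limsup\Pr\Big[\sum_tc_t\xi_t\in K\Big]\le\Pr[Z\in K].
$$
This contradicts~\eqref{eqGauss}.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{thmMain}]
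Take $g$ and $\eta$ from Lemma~\ref{lemGroup}, and fix $\delta\in(0,\frac1{4g})$ so small that
\begin{equation}\label{eqDelta}
2\delta\ln\frac e{2\delta}+\delta g<10^{-5}.
\end{equation}
Let $n$ be large. Let $m$ be the least multiple of $g$ with $m\ge\frac n2+0.21\sqrt n$, and put $n_0=\lfloor0.1956\,n\rfloor$. Then $n\ge 3/\delta^2$ and $m\le(\frac12+\delta)n$. Since $0.95^2\cdot0.1956>0.42^2$, we also have
\begin{equation}\label{eqFar}
\frac{n+0.95\sqrt{n_0}}2\ge m.
\end{equation}

Partition $[n]$ into \emph{blocks} $B_1,\dots,B_N$, of which the first $n_0$ are singletons and the other $O(n^{3/4})$ have size at most $n^{1/4}$. Partition $[m]$ into $m/g$ \emph{groups} of size $g$. For each group $I$ and each $t\in[N]$, independently choose a uniformly random balanced vector $\xi_{I,t}\in\{-1,1\}^I$. For $i\in I$, let $a_i$ be the vertex of $Q_n$ that takes the constant value $\xi_{I,t}(i)$ on $B_t$, for every $t$. We show that both conditions of Lemma~\ref{lemCriterion} hold with probability tending to $1$.

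\emph{Condition (i).} For $i\ne j$ we have $\ip{a_i}{a_j}=\sum_t|B_t|\sigma_t$, where the $\sigma_t$ are independent signs. Their mean is $-1/(g-1)$ if $i$ and $j$ lie in the same group, and $0$ otherwise. Since $\sum_t|B_t|^2\le n^{5/4}$, Hoeffding's inequality~\cite{hoeffding} gives
$$
\Pr\big[\ip{a_i}{a_j}>\delta^2n\big]
\le\exp\left(-\frac{\delta^4n^2}{2\sum_t|B_t|^2}\right)
\le\exp\left(-\frac{\delta^4n^{3/4}}2\right).
$$
There are fewer than $n^2$ pairs, so (i) fails with probability $o(1)$.

\emph{Condition (ii).} The \emph{profile} of $x\in V(Q_n)$ is the vector $s\in\mathbb Z^N$ with $s_t=\sum_{j\in B_t}x_j$. For each group $I$,
$$
\big(\ip{a_i}x\big)_{i\in I}=\sum_{t=1}^Ns_t\,\xi_{I,t},
$$
so the distances $d(x,a_i)$ depend on $x$ only through its profile. As $0.1956\ln2<0.13558$, the number of profiles is at most
\begin{equation}\label{eqProfiles}
2^{n_0}(n+1)^{N-n_0}\le e^{0.13558\,n+o(n)}.
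\end{equation}

Fix $x$, with profile $s$. The singleton blocks ensure that $\|s\|\ge\sqrt{n_0}$. Hence every entry of $s/\|s\|$ has absolute value at most $n^{1/4}/\sqrt{n_0}\le\eta$. Call a group $I$ \emph{near} if $d(x,a_i)<m$ for all $i\in I$. By~\eqref{eqDist} and~\eqref{eqFar}, every $i$ in a near group satisfies
$$
\ip{a_i}x>-0.95\sqrt{n_0}\ge-0.95\|s\|.
$$
By Lemma~\ref{lemGroup}, each group is near with probability at most $e^{-0.2712g}$. These events are independent for different groups.

If (ii) fails at $x$, then all but at most $\lfloor2\delta n\rfloor$ groups are near. Using $n/2\le m\le n$ and~\eqref{eqDelta}, we see that this has probability at most
$$
\binom{m/g}{\lfloor2\delta n\rfloor}e^{-0.2712(m-2\delta gn)}
\le\left(\frac e{2\delta}\right)^{2\delta n}e^{-0.1356\,n+\delta gn}
\le e^{-0.13559\,n}.
$$
By~\eqref{eqProfiles} and a union bound over profiles, (ii) fails with probability $o(1)$.

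Thus some outcome satisfies both conditions, and Lemma~\ref{lemCriterion} gives $\mp(Q_n)\ge m\ge\frac n2+0.21\sqrt n$.
\end{proof}

\subsection{Upper bound}

By~\eqref{eqDist}, the vertices $a_1,\dots,a_m$ lie in a small ball around $-y$ as soon as every $\ip{a_i}y$ is bounded from above. No lower bound on these inner products is needed. We prove the following one-sided discrepancy estimate.

\begin{theorem}\label{thmDisc}
For all positive integers $m,n$ and all $a_1,\dots,a_m\in[-1,1]^n$, there is $y\in\{-1,1\}^n$ such that
$$
\ip{a_i}y\le\frac52\sqrt m+8\qquad\text{for every }i\in[m].
$$
\end{theorem}

We first find a suitable point $x$ of the solid cube $[-1,1]^n$, and then round it to a nearest vertex $\widehat x\in\{-1,1\}^n$. For every $a\in[-1,1]^n$,
\begin{equation}\label{eqRound}
|\ip a{\widehat x}-\ip ax|\le\sum_{j=1}^n(1-|x_j|).
\end{equation}
The starting point is provided by a classical argument (see Beck and Fiala~\cite{bf}).

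\begin{lemma}\label{lemStart}
For any $a_1,\dots,a_m\in\mathbb R^n$, some $x\in[-1,1]^n$ is orthogonal to every $a_i$ and has at most $m$ coordinates in $(-1,1)$.
\end{lemma}

\begin{proof}
Let $x$ be an extreme point of the nonempty polytope $\{x\in[-1,1]^n:\ip{a_i}x=0\text{ for all }i\}$. If more than $m$ of its coordinates lay in $(-1,1)$, some nonzero $h$ supported on them would be orthogonal to every $a_i$. Then $x\pm\varepsilon h$ would both lie in the polytope for small $\varepsilon>0$, which is impossible.
\end{proof}

We need two auxiliary functions. The first measures how far a coordinate is from being a sign.

\begin{lemma}\label{lemPsi}
Let $\psi(t)=(1-t^2)(14-t^2)/35$. Then $\psi(\pm1)=0$, and for $t\in[-1,1]$,
$$
\psi''(t)<0,\qquad \frac25(1-|t|)\le\psi(t)\le\frac25,\qquad
\frac1{-\psi''(t)}\le\frac{35}{18}\big(1-\psi(t)\big).
$$
\end{lemma}

\begin{proof}
We have $-\psi''(t)=(30-12t^2)/35>0$. So $\psi$ is even and concave with $\psi(0)=\frac25$, which gives the bounds on $\psi$. The last inequality follows from
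$$
-\psi''(t)\big(1-\psi(t)\big)=\frac{630+6t^2(1-t^2)(33-2t^2)}{35^2}\ge\frac{18}{35}.\qedhere
$$
\end{proof}

The second function penalises an inner product that comes close to the permitted bound.

\begin{lemma}\label{lemF}
There are a twice continuously differentiable function $F:\mathbb R\to(0,\infty)$ with $F'<0<F''$, and a number $z_*\in(1,2)$ with $F(z_*)=1$, such that
\begin{enumerate}
\item[(a)] $(1-F(z))F''(z)<-zF'(z)-2F(z)$ for all $z$;
\item[(b)] $z^2F(z)\le\frac{45}{28}$ for all $z\ge2.004$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R(t)=1+2.1t+1.625t^2+t^3$, and define
$$
F(z)=\begin{cases}
0.156\,R(2.5-z)&\text{if }z\le2.5,\\[2pt]
0.156\,\dfrac z{2.5}\,e^{(6.25-z^2)/2}&\text{if }z\ge2.5.
\end{cases}
$$
At $z=2.5$, both formulas give $(F,F',F'')=0.156\cdot(1,-2.1,3.25)$. For $z\ge2.5$ we have $F'=(z^{-1}-z)F$ and $F''=(z^2-3)F$. As $R$ has positive coefficients, it follows that $F>0$ and $F'<0<F''$ everywhere. Since $F(1)>1>F(2)$, the number $z_*$ exists.

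For $z\ge2.5$ we have $-zF'-2F=F''$, so (a) holds. For $z=2.5-t$ with $t\ge0$, the right side of (a) minus the left side, divided by $0.156$, is exactly
\begin{align*}
&(2.5-t)R'-2R-(1-0.156R)R''\\
&\quad=0.936t^4-2.972t^3+3.789475t^2-2.1743t+0.507\\
&\quad=\tfrac1{10}(3t^2-5t+2.1)^2+0.036t^4+0.028t^3+(0.029475t^2-0.0743t+0.066).
\end{align*}
The final quadratic has negative discriminant, so this expression is positive. This proves (a).

For $z\ge z_*$ the left side of (a) is nonnegative, and hence $(z^2F)'=z(zF'+2F)<0$. It is therefore enough to check (b) at $z=2.004$. There $F(z)=0.156\,R(0.496)<0.4$, and $0.4\cdot2.004^2<\frac{45}{28}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDisc}]
For $x\in[-1,1]^n$ put $v(x)=\sum_j\psi(x_j)-3$. It suffices to find $x\in[-1,1]^n$ with
\begin{equation}\label{eqGoal}
v(x)\le\frac15\qquad\text{and}\qquad\ip{a_i}x\le\frac52\sqrt m\quad\text{for all }i.
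\end{equation}
Indeed, Lemma~\ref{lemPsi} then gives $\sum_j(1-|x_j|)\le\frac52(3+\frac15)=8$, and $y=\widehat x$ works by~\eqref{eqRound}.

When $v(x)>0$, define
$$
z_i(x)=\frac{\frac52\sqrt m-\ip{a_i}x}{\sqrt{35\,v(x)/9}}
\qquad\text{and}\qquad
\Psi(x)=\frac1{v(x)}\sum_{i=1}^mF(z_i(x)).
$$
Consider the compact set
$$
S=\left\{x\in[-1,1]^n:\ v(x)\ge\tfrac15,\quad\Psi(x)\le1,\quad z_i(x)\ge z_*\text{ for all }i\right\}.
$$

Let $x^0$ be the point from Lemma~\ref{lemStart}. If $v(x^0)\le\frac15$, then $x^0$ satisfies~\eqref{eqGoal}. Otherwise $\frac15<v(x^0)<\frac25m$, and all the $z_i(x^0)$ equal the same positive number $z$, where
$$
z^2=\frac{45m}{28\,v(x^0)}>\frac{225}{56}>2.004^2.
$$
By Lemma~\ref{lemF}(b), $\Psi(x^0)=\frac{28}{45}z^2F(z)\le1$. Hence $x^0\in S$.

We may thus assume that $S$ is nonempty, and choose $x\in S$ minimising $v$. If $v(x)=\frac15$, then $x$ satisfies~\eqref{eqGoal}, because every $z_i(x)$ is positive. Suppose, for a contradiction, that $v(x)>\frac15$. Write $v=v(x)$ and $z_i=z_i(x)$, and let $F_i,F_i',F_i''$ be the values of $F,F',F''$ at $z_i$. As $x\in S$, we have $0<F_i\le1$ and $\sum_iF_i\le v$.

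\emph{Step 1: the inner products to be kept fixed.} Let $\ell=\lceil\sum_iF_i\rceil$, so that $\ell\le m$ and $\ell<v+1$. Form a set $L\subseteq[m]$ of size $\ell$ by first taking all $i$ with $F_i=1$, and then taking further indices in nonincreasing order of $F_i''$. Let $\theta=\max_{i\notin L}F_i''$, with $\theta=0$ if $L=[m]$. Since $\sum_iF_i\le|L|$,
$$
\sum_{i\notin L}F_iF_i''\le\theta\sum_{i\notin L}F_i\le\theta\sum_{i\in L}(1-F_i)\le\sum_{i\in L}(1-F_i)F_i''.
$$
Adding $\sum_{i\notin L}(1-F_i)F_i''$ to both ends and using Lemma~\ref{lemF}(a), we obtain
\begin{equation}\label{eqLight}
\sum_{i\notin L}F_i''\le\sum_{i=1}^m(1-F_i)F_i''<-\sum_{i=1}^m(z_iF_i'+2F_i).
\end{equation}

\emph{Step 2: a direction.} Let $J=\{j:|x_j|<1\}$, which is nonempty since $v>0$. Put $w_j=-\psi''(x_j)$ for $j\in J$, and
$$
D=\sum_{j\in J}\big(1-\psi(x_j)\big)=|J|-v-3>0.
$$
To each $u\in\mathbb R^J$ associate $h\in\mathbb R^n$, where $h_j=u_j/\sqrt{w_j}$ for $j\in J$ and $h_j=0$ otherwise. Then $\ip{a_i}h=\ip{c_i}u$ with $c_i=(a_{ij}/\sqrt{w_j})_{j\in J}$. By Lemma~\ref{lemPsi},
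$$
\|c_i\|^2\le\sum_{j\in J}\frac1{w_j}\le\frac{35}{18}D.
$$
Let $W$ be the subspace of those $u\in\mathbb R^J$ for which
\begin{equation}\label{eqOrth}
\sum_j\psi'(x_j)h_j=0,\qquad\sum_iF_i'\ip{a_i}h=0,\qquad\ip{a_i}h=0\ \text{ for all }i\in L.
\end{equation}
Then $\dim W\ge|J|-2-\ell>D$. The sum of $\sum_iF_i''\ip{c_i}u^2$ over the vectors $u$ of an orthonormal basis of $W$ is at most $\sum_{i\notin L}F_i''\|c_i\|^2$. Hence some unit vector $u\in W$ satisfies
\begin{equation}\label{eqTrace}
\sum_{i=1}^mF_i''\ip{a_i}h^2\le\frac{35}{18}\sum_{i\notin L}F_i''.
\end{equation}

\emph{Step 3: moving in this direction.} We have $\sum_{j\in J}w_jh_j^2=1$. By the first equation in~\eqref{eqOrth}, as $\varepsilon\to0$,
\begin{align*}
v(x+\varepsilon h)&=v-\frac{\varepsilon^2}2+O(\varepsilon^3),\\
z_i(x+\varepsilon h)&=z_i-\varepsilon\frac{\ip{a_i}h}{\sqrt{35v/9}}+\varepsilon^2\frac{z_i}{4v}+O(\varepsilon^3).
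\end{align*}
Substitute these into $\Psi$. The linear term vanishes by the second equation in~\eqref{eqOrth}, and we get
$$
\Psi(x+\varepsilon h)=\Psi(x)+\frac{\varepsilon^2}{4v^2}
\left(\frac{18}{35}\sum_{i=1}^mF_i''\ip{a_i}h^2+\sum_{i=1}^m(z_iF_i'+2F_i)\right)+o(\varepsilon^2).
$$
The expression in parentheses is negative by~\eqref{eqLight} and~\eqref{eqTrace}. So for small $\varepsilon>0$, the point $x'=x+\varepsilon h$ lies in $[-1,1]^n$ and satisfies $\Psi(x')\le1$ and $\frac15<v(x')<v$.

If $z_i>z_*$, then $z_i(x')>z_*$ for small $\varepsilon$ by continuity. If $z_i=z_*$, then $F_i=1$, and so $i\in L$. In that case the numerator of $z_i$ is positive and unchanged while its denominator decreases, so again $z_i(x')>z_*$. Thus $x'\in S$, contradicting the minimality of $v(x)$.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{thmMain}]
Let $\{a_1,\dots,a_m\}$ be a maximum multipacking in $Q_n$, and take $y$ from Theorem~\ref{thmDisc}. By~\eqref{eqDist}, every $a_i$ lies in the ball of radius $\lfloor\frac n2+\frac54\sqrt m+4\rfloor$ around $-y$. Therefore
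$$
m\le\frac n2+\frac54\sqrt m+4.
$$
Completing the square gives $\sqrt m\le\frac58+\sqrt{\frac n2+\frac{281}{64}}\le\sqrt{\frac n2}+3$. Substituting this back, we obtain $m\le\frac n2+\frac58\sqrt{2n}+8$.
\end{proof}

\section{Proof of Theorem \ref{thmPairs}}

We first construct graphs whose multipacking number is as small as possible. We then raise it one unit at a time without changing the broadcast domination number.

\begin{lemma}\label{lemPower}
Let $q\ge2$, $k=\lceil q/2\rceil$ and $n=(q-1)(3k+1)$. The $(3k)$-th power $H$ of $Q_n$ has the following properties.
\begin{enumerate}
\item[(a)] Any two vertices of $H$ are at distance at most $q$.
\item[(b)] No family of balls of $H$ with positive radii summing to at most $q-1$ covers $V(H)$.
\item[(c)] $\mp(H)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ball of radius $r$ in $H$ is a ball of radius $3kr$ in $Q_n$. Since $q-1\le3k$, we have $n\le3kq$, which gives (a).

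For (b), consider balls with centres $x_1,\dots,x_s$ and positive radii $r_1,\dots,r_s$ summing to at most $q-1$. Then $\sum_i(3kr_i+1)\le(3k+1)(q-1)=n$. So there are disjoint sets $B_1,\dots,B_s\subseteq[n]$ with $|B_i|=3kr_i+1$. A vertex that agrees with $-x_i$ on $B_i$ for every $i$ lies in none of the balls.

For (c), take any $k+1$ vertices $a_1,\dots,a_{k+1}$. By Lemma~\ref{lemStart} and~\eqref{eqRound}, some vertex $y$ has $|\ip{a_i}y|\le k+1$ for all $i$. By~\eqref{eqDist}, the distance from $y$ to each $a_i$ in $Q_n$ is at most
$$
\frac{n+k+1}2\le\frac{(2k-1)(3k+1)+k+1}2=3k^2.
$$
Thus all $k+1$ vertices lie in a ball of radius $k$ in $H$, and no multipacking contains them all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPairs}]
The condition $p\le q\le2p$ is necessary by Theorem~\ref{thmIslam} and the inequality $\mp(G)\le\gamma_b(G)$. Conversely, suppose that it holds. If $q=1$, take $K_2$. Otherwise take $H$ from Lemma~\ref{lemPower}, and fix a vertex $x$ of $H$. Attach $q$ pendant paths of length $q$ at $x$, adding one leaf at a time. This produces connected graphs $H=H_0,H_1,\dots,H_{q^2}$.

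In each $H_i$, the ball of radius $q$ around $x$ is the whole graph, by Lemma~\ref{lemPower}(a). The intersection of any ball of $H_i$ with $V(H)$ is contained in a ball of $H$ of the same radius. So Lemma~\ref{lemPower}(b) shows that $\gamma_b(H_i)=q$ for every $i$.

Deleting a leaf preserves the distances between the other vertices, and so $\mp(H_{i+1})\le\mp(H_i)+1$. By Lemma~\ref{lemPower}(c), $\mp(H_0)\le\lceil q/2\rceil\le p$. In $H_{q^2}$, the far ends of the $q$ paths are pairwise at distance $2q$, so they form a multipacking of size $q\ge p$. Hence the first $H_i$ with $\mp(H_i)\ge p$ has $\mp(H_i)=p$.

Finally, let $q=2p$. Then $\gamma_b(H)=2p$ and $\mp(H)\le p$, so Theorem~\ref{thmIslam} gives $\mp(H)=p$. In this case $H$ itself is the required graph.
\end{proof}

\end{document}
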